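\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ulim}{\lim\nolimits_{\mathcal U}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Weighted composition operators induced by automorphisms]{Essential Spectra of Weighted Composition Operators Induced by Arbitrary Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum and the essential spectrum of $C_{\psi,\varphi}$ on the Hardy and weighted Bergman spaces of the disk and the ball, for every automorphism $\varphi$ and every bounded analytic weight $\psi$. When $\varphi$ has infinite order, both sets are annuli or disks. The elliptic case in one variable solves a problem of Dong, Gao and Zhou. We also show that the semi-Fredholm spectrum of a weighted irrational rotation on a Bergman space can be any rotation invariant compact set containing a nonzero point.
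\end{abstract}

\maketitle

\section{Introduction}

Write $\B$ for the open unit ball of $\C^d$, $d\geqslant1$, and $D$ for the unit disk, which is the case $d=1$. An analytic self-map $\varphi$ of $\B$ and an analytic function $\psi$ on $\B$ give rise to the \textit{weighted composition operator}
$$C_{\psi,\varphi}f=\psi\cdot f\circ\varphi .$$
Multiplication by $\psi$ is denoted by $M_\psi$. Throughout, $\varphi$ is an automorphism.

The spectral theory of these operators starts with the work of Kamowitz \cite{Kam} on the disk algebra. On Hardy and Bergman spaces, invertible operators with continuous weights were studied in \cite{Gun,HLNS}, and on the ball in \cite{GZ1}. Gao and Zhou \cite{GZ2} found the spectra of non-invertible operators on the disk, with $\psi$ continuous up to the boundary or, for non-elliptic $\varphi$, at the fixed points. More recently Oliva-Maza \cite{OM} described the spectrum and essential spectrum of invertible operators with hyperbolic symbol on the disk.

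For a weight that is merely bounded, Kitover and Orhon \cite{KO5} showed that the spectrum of a weighted irrational rotation on the Bergman space is a circle, an annulus or a disk, and they asked for its essential spectra (Problem 7.13 there). They obtained the same shape for the spectrum on analytic uniform algebras in \cite{KO9}. Dong, Gao and Zhou \cite{DGZ} computed the essential spectrum on weighted Bergman spaces of $D$, for elliptic $\varphi$ of infinite order, in three cases: $\psi$ is invertible, $\psi$ vanishes somewhere on the Shilov boundary of $H^\infty$, or all zeros of $\psi$ in the maximal ideal space lie in $D$. They asked whether the essential spectrum is a full disk in the one remaining case.

Here we answer this question affirmatively, as part of a theorem that has no restriction on the weight, on the type of the automorphism, or on the dimension. For $\alpha>-1$ let $\nu_\alpha$ be the probability measure on $\B$ proportional to $(1-|z|^2)^\alpha$ times volume, and let $\nu_{-1}$ be normalized surface measure on $\partial\B$. For $1\leqslant p<\infty$, the weighted Bergman space $A^p_\alpha$ consists of the analytic functions in $L^p(\nu_\alpha)$, and $A^p_{-1}$ denotes the Hardy space $H^p$. On these spaces $C_{\psi,\varphi}$ is bounded exactly when $\psi\in H^\infty$. With $\varphi_n$ the $n$-th iterate of $\varphi$, put
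$$W_n(z)=\left(\frac{1-|z|^2}{1-|\varphi_n(z)|^2}\right)^{(d+1+\alpha)/p}\ \prod_{j=0}^{n-1}|\psi(\varphi_j(z))| ,$$
and let $\rho$, $r$, $r_e$ be the limits of the $n$-th roots of $\sup W_n$, $\inf W_n$ and $\liminf_{|z|\to1}W_n(z)$, respectively. We prove that if $\varphi$ has infinite order, then
$$\sigma(C_{\psi,\varphi})=\{\lambda: r\leqslant|\lambda|\leqslant\rho\},\qquad
\sigma_e(C_{\psi,\varphi})=\{\lambda: r_e\leqslant|\lambda|\leqslant\rho\}.$$

This is Theorem \ref{main}, and the question of \cite{DGZ} is answered in Corollary \ref{answer}. The elementary case of finite order is covered by Remark \ref{finite}. The key step, in Section 5, is that Fredholmness of $C_{\psi,\varphi}-1$ keeps $W_n$ away from $1$ near most of the boundary. Section 7 concerns the semi-Fredholm spectrum of a weighted rotation. We do not obtain a formula for that set, but Theorem \ref{shape} determines all of its possible shapes.

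\section{Preliminaries}

Fix $1\leqslant p<\infty$ and $\alpha\geqslant-1$. Put $X=A^p_\alpha$ and $\gamma=(d+1+\alpha)/p$. The polynomials are dense in $X$, and $\|M_g\|=\|g\|_\infty$. General references for this section are \cite{Rud,Zhu}.

Automorphisms of $\B$ extend analytically across the sphere and preserve complex affine subsets. One that fixes a point of $\B$ is conjugate to a unitary map. By a theorem of Hayden and Suffridge, one that fixes three points of $\partial\B$ fixes a point of $\B$; see \cite[Section 2.4]{Rud}. Let $\tau_a=(\tau_a^1,\dots,\tau_a^d)$ be the standard involution exchanging $0$ and $a$. Its explicit formula shows that
\begin{equation}\label{taulim}
\tau_a(z)\to\xi\quad\text{as } a\to\xi\in\partial\B,\qquad z\in\overline{\B}\setminus\{\xi\}.
\end{equation}

For an automorphism $\tau$ with $\tau(a)=0$, set
$$J_\tau(z)=\frac{(1-|a|^2)^\gamma}{(1-\langle z,a\rangle)^{2\gamma}},\qquad U_\tau f=J_\tau\cdot f\circ\tau .$$
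Then $|J_\tau(z)|=\big((1-|\tau(z)|^2)/(1-|z|^2)\big)^\gamma$, and $U_\tau$ is a surjective isometry of $X$. When $\tau=\tau_a$ we write $J_a$ and $U_a$. In that case $U_a^2=I$ and $\|J_a\|=1$.

Let $\delta_a\in X^*$ be evaluation at $a$, and let $e_a=(1-|a|^2)^\gamma\delta_a$. Since $e_a(f)=(U_af)(0)$, we have $\|e_a\|=1$. By the density of the polynomials, $e_a\to0$ weak* as $|a|\to1$.

The following lemma is a dual form of the known solution of Gleason's problem, based on Leibenson's formula \cite[Section 6.6]{Rud}.

\begin{lemma}\label{gleason}
There is a constant $C$ such that for all $a\in\B$ and $x\in X^*$,
$$\|x-x(J_a)e_a\|\leqslant C\sum_{j=1}^d\|M_{\tau_a^j}^*x\| .$$
\end{lemma}

\begin{proof}
We first show that each $f\in X$ can be written as
\begin{equation}\label{gl}
f=f(0)+\sum_jz_jf_j,\qquad\|f_j\|\leqslant C\|f\| ,
\end{equation}
with $f_j$ linear in $f$. By density we may take $f$ to be a polynomial. Put $f_j(z)=\int_0^1(\partial_jf)(tz)\,dt$, so that the identity holds.

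For $\xi\in\partial\B$ let $f^*(\xi)$ be the supremum of $|f|$ over the region $|1-\langle z,\xi\rangle|<2(1-|z|^2)$. Then $|\sum\xi_jf_j(\xi)|\leqslant2f^*(\xi)$. If $u$ is a unit vector orthogonal to $\xi$, the region contains the disk $\{t\xi+su:|s|\leqslant\frac12\sqrt{1-t}\}$. So Cauchy's estimate gives $|\sum u_jf_j(\xi)|\leqslant\int_0^12(1-t)^{-1/2}f^*(\xi)\,dt=4f^*(\xi)$. Hence $|f_j|\leqslant6f^*$ on $\partial\B$. The maximal theorem $\|f^*\|_{L^p}\leqslant C\|f\|_{H^p}$ \cite[Theorem 5.6.5]{Rud} now proves \eqref{gl} on $H^p$. For $\alpha>-1$, apply this to the dilates $f(sz)$, integrate over $1/2\leqslant s<1$, and use that the integral means of $f_j$ increase with the radius.

Now apply \eqref{gl} to $U_af$, and then apply $U_a$. This gives $f=e_a(f)J_a+\sum_j\tau_a^jh_j$ with $\|h_j\|\leqslant C\|f\|$. Evaluating $x$ on both sides proves the lemma.
\end{proof}

An operator is \textit{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. Equivalently, it is bounded below on a closed subspace of finite codimension. Such operators form an open set, on which the index is locally constant.

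\section{Notations}

The unit circle is $\T$. The spectrum of an operator $A$ is $\sigma(A)$. The sets of $\lambda$ for which $A-\lambda$ is not Fredholm, and not upper semi-Fredholm, are $\sigma_e(A)$ and $\sigma_{usf}(A)$. Adjoints are Banach space adjoints.

The iterates $\varphi_n$ are defined for all integers $n$. The \textit{order} of $\varphi$ is the least $n\geqslant1$ for which $\varphi_n$ is the identity, and is infinite if there is none. A point is \textit{periodic} if it is fixed by some $\varphi_n$ with $n\geqslant1$. For a function $g$ we put $g_{(n)}=\prod_{j=0}^{n-1}g\circ\varphi_j$ and $g_{(0)}=1$.

From now on $\psi\in H^\infty$, and
$$T=C_{\psi,\varphi},\qquad w=\psi/J_\varphi\in H^\infty .$$
Then $T^*\delta_z=\psi(z)\delta_{\varphi(z)}$, and
\begin{equation}\label{power}
T^n=M_{w_{(n)}}U_\varphi^n,\qquad \|T^{*n}e_z\|=|w_{(n)}(z)|=W_n(z).
\end{equation}

When $d=1$, let $X_k$ be the subspace of functions in $X$ that vanish at $0$ to order at least $k$. By the Schwarz lemma, for each $t<1$,
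\begin{equation}\label{conc}
\sup\Big\{\int_{|z|<t}|f|^p\,d\nu_\alpha: f\in X_k,\ \|f\|\leqslant1\Big\}\to0\qquad(k\to\infty).
\end{equation}

If $d=1$ and $\varphi$ is not elliptic, we fix a conformal map $\ell$ of $D$ onto $\{0<\im u<H\}$ such that $\ell\circ\varphi=\ell\pm1$. Here $H<\infty$ if $\varphi$ is hyperbolic, and $H=\infty$ if $\varphi$ is parabolic.

\section{Spectral Radii}

We have $w_{(m+n)}=w_{(m)}\cdot w_{(n)}\circ\varphi_m$. By Fekete's lemma the three limits in the introduction therefore exist, and
\begin{equation}\label{radii}
\rho=\inf_{n\geqslant1}\|w_{(n)}\|_\infty^{1/n},\quad
r=\sup_{n\geqslant1}\ \inf_{\B}|w_{(n)}|^{1/n},\quad
r_e=\sup_{n\geqslant1}\ \liminf_{|z|\to1}|w_{(n)}(z)|^{1/n}.
\end{equation}
Clearly $r\leqslant r_e\leqslant\rho$. Also $r>0$ if and only if $\inf|\psi|>0$, and $r_e>0$ if and only if $\liminf_{|z|\to1}|\psi(z)|>0$.

\begin{remark}\label{nojac}
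Let $a=\varphi_{-n}(0)$. The quotient $(1-|z|^2)/(1-|\varphi_n(z)|^2)$ lies between $(1-|a|)/2$ and its reciprocal. For elliptic and parabolic automorphisms of $D$ we have $1-|a|\geqslant cn^{-2}$. For these maps, then, $W_n$ may be replaced by $|\psi_{(n)}|$ in the limits that define the three radii.
\end{remark}

The next proposition contains the easy half of the main theorem.

\begin{proposition}\label{easy}
The operator $T-\lambda$ is invertible if $|\lambda|>\rho$ or $|\lambda|<r$. If $r<r_e$, then $d=1$, $r=0$, and $\psi$ has a finite number $m\geqslant1$ of zeros, counted with multiplicity. In that case $T-\lambda$ is Fredholm of index $-m$ for $|\lambda|<r_e$.
\end{proposition}

\begin{proof}
By \eqref{power}, the spectral radius of $T$ is $\rho$. If $r>0$, then $T$ is invertible and $T^{-1}$ has spectral radius $1/r$.

Suppose $r<r_e$. Then the zero set of $w$ is compact. It is not empty, since otherwise the maximum principle for $1/w_{(n)}$ would give $r=r_e$. Thus $r=0$, and $d=1$ by Hartogs' theorem. Moreover $w$ is the product of a Blaschke product of finite degree $m\geqslant1$ and an invertible element of $H^\infty$. So $T$ is Fredholm of index $-m$.

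Let $|\lambda|<q<r_e$. Choose $n$ and $t<1$ such that $|w_{(n)}|\geqslant q^n$ for $t\leqslant|z|<1$. By \eqref{conc} there are $k$ and $c>|\lambda|^n$ such that $\|w_{(n)}f\|\geqslant c\|f\|$ on $X_k$. Hence $T^n-\lambda^n$ is bounded below on $U_\varphi^{-n}X_k$, and so is its factor $T-\lambda$. Thus $T-\lambda$ is upper semi-Fredholm throughout the disk $|\lambda|<r_e$, and its index there equals that of $T$.
\end{proof}

\section{A Dichotomy for Fredholm Operators}

In this section we turn Fredholmness into invertibility by passing to a space of sequences, as in \cite{BHW}, and then study a Riesz projection. That such a projection respects multiplication operators is a familiar principle for invertible hyperbolic weighted shifts, see \cite{CL}. It is also the idea behind the connectedness theorem of \cite{KO9}. We use it here modulo compact operators, and locally near the boundary.

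Fix a free ultrafilter $\mathcal U$ on the positive integers. Consider the bounded sequences $(x_k)$ in $X^*$ such that $\ulim x_k(f)=0$ for every $f\in X$. Give them the seminorm $\ulim\|x_k\|$, and let $Y$ be the quotient by the null space. This is a closed subspace of the ultrapower of $X^*$, hence a Banach space. We write $[x_k]$ for its elements.

Suppose $(A_k)$ is a bounded sequence of operators on $X$ that converges strongly along $\mathcal U$. Then $[x_k]\mapsto[A_k^*x_k]$ maps $Y$ into itself, with norm at most $\ulim\|A_k\|$. Let $S$ be the operator obtained from the constant sequence $T$. A constant sequence of finite rank gives the zero operator. Since a Fredholm operator is invertible modulo operators of finite rank,
\begin{equation}\label{inv}
T-\lambda\ \text{ is Fredholm}\quad\Longrightarrow\quad S-\lambda\ \text{ is invertible on }Y .
\end{equation}

Let $\mathcal A$ be the set of sequences $g=(g_k)$ that are bounded in $H^\infty$ and converge along $\mathcal U$ in the norm of $X$. For such $g$ the operators $M_{g_k}$ converge strongly along $\mathcal U$, as one sees by testing on polynomials. So we may define $L_g[x_k]=[M_{g_k}^*x_k]$. The operators $L_g$ commute with each other. The set $\mathcal A$ is invariant under composition with each $\varphi_n$, and the identity $TM_h=M_{h\circ\varphi}T$ gives
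\begin{equation}\label{cov}
L_gS^n=S^nL_{g\circ\varphi_n},\qquad S^nL_g=L_{g\circ\varphi_{-n}}S^n\qquad(n\geqslant0).
\end{equation}

If $z_k\to\xi\in\partial\B$, then $e=[e_{z_k}]$ is a unit vector of $Y$, and
\begin{equation}\label{e}
L_ge=\big(\ulim g_k(z_k)\big)e,\qquad\|S^ne\|=\ulim|w_{(n)}(z_k)| .
\end{equation}

\begin{definition}
Let $K\geqslant1$. A sequence $(z_k)$ in $\B$ that converges to a point of $\partial\B$ is \textit{$K$-admissible} if for every $\zeta\in\T$ there is $g\in\mathcal A$ with
$$\sup_k\|g_k\|_\infty\leqslant K,\qquad\ulim g_k(z_k)=1,\qquad\ulim\|g_k\circ\varphi-\zeta g_k\|_\infty=0 .$$
\end{definition}

Admissible sequences come from two classical devices: tapered sums along an orbit (compare \cite{CL,KO9}), and exponential eigenfunctions (compare \cite[Theorem 7.21]{CM}).

\begin{lemma}\label{adm}
Let $(z_k)$ be a sequence in $\B$ with $z_k\to\xi\in\partial\B$.

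\textup{(a)} If $\xi$ is not periodic, then $(z_k)$ is $2$-admissible.

\textup{(b)} If $d=1$, $\varphi$ is not elliptic, and $\im\ell(z_k)<y$ for all $k$, then $(z_k)$ is $e^{2\pi y}$-admissible.
\end{lemma}

\begin{proof}
(a) Let $h(z)=(1+\langle z,\xi\rangle)/2$ and $N\geqslant1$. The function $h\circ\varphi_j$ is continuous on $\overline\B$ and has modulus less than $1$ except at $\varphi_{-j}(\xi)$. These exceptional points are distinct. So for $m$ large the functions $h_j=(h\circ\varphi_j)^m$ satisfy
$$\sum_{|j|\leqslant N}|h_j|\leqslant1+\frac1N\ \text{ on }\overline\B,\qquad\sum_{|j|\leqslant N}\|h_j\|_X\leqslant\frac1N .$$
Put $c_j=\max\{1-|j|/N,0\}$ and $F_N=\sum_jc_j\zeta^{-j}h_j$. Then $\|F_N\|_\infty\leqslant2$, $\|F_N\|_X\leqslant1/N$ and $|F_N(\xi)-1|\leqslant1/N$. Moreover
$$F_N\circ\varphi-\zeta F_N=\sum_{-N<j\leqslant N}(c_{j-1}-c_j)\zeta^{1-j}h_j$$
has supremum norm at most $2/N$. Each $F_N$ is continuous at $\xi$, so we can let $N_k\to\infty$ slowly enough that $F_{N_k}(z_k)\to1$. Take $g_k=F_{N_k}$.

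(b) Choose $t\in[0,2\pi)$ such that $e^{it\ell}\circ\varphi=\zeta e^{it\ell}$. We have $|e^{it\ell}|\leqslant1$, and $c=\ulim e^{-it\ell(z_k)}$ satisfies $|c|\leqslant e^{2\pi y}$. Take $g_k=ce^{it\ell}$ for all $k$.
\end{proof}

We can now prove the dichotomy. Put
$$G_n=\{z\in\B: 1/2\leqslant|w_{(n)}(z)|\leqslant2\}.$$

\begin{theorem}\label{dich}
Suppose $T-1$ is Fredholm. For each $K\geqslant1$ there is $n$ such that $G_n$ contains no $K$-admissible sequence.
\end{theorem}

\begin{proof}
By \eqref{inv}, we may define $\Lambda=K^2\|(S-1)^{-1}\|$ and $\epsilon=1/(2\Lambda+2)$. Choose $n$ such that
\begin{equation}\label{n}
2\Lambda(1-\epsilon)^n<1/2,\qquad(1+\epsilon)^{n-1}>4\Lambda .
\end{equation}
Let $(z_k)$ be any $K$-admissible sequence, and let $e=[e_{z_k}]$.

\textit{Step 1: a subspace on which $S$ has no spectrum near $\T$.}
For each $\zeta\in\T$ choose $g$ as in the definition, and write $L_\zeta$ for $L_g$. By \eqref{cov} and \eqref{e},
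$$\|L_\zeta\|\leqslant K,\qquad L_\zeta e=e,\qquad L_\zeta S=\zeta SL_\zeta .$$
Hence $L_\zeta L_{\bar\zeta}$ commutes with $S$. The closed subspace
$$Z=\bigcap_{\zeta\in\T}\ker(L_\zeta L_{\bar\zeta}-I)$$
therefore contains $e$ and is invariant under $S$, under $(S-1)^{-1}$, and under every $L_g$. For the rest of the proof all operators are restricted to $Z$.

On $Z$ the operators $L_\zeta$ and $L_{\bar\zeta}$ are inverse to each other, and $L_\zeta(S-1)L_{\bar\zeta}=\zeta S-1$. Thus $\|(S-\mu)^{-1}\|\leqslant\Lambda$ for all $\mu\in\T$. A Neumann series gives $\|(S-\mu)^{-1}\|\leqslant2\Lambda$ for $1-\epsilon\leqslant|\mu|\leqslant1+\epsilon$.

Let $P$ be the Riesz projection for the part of the spectrum inside $\T$. Put $Z_-=PZ$ and $Z_+=\ker P$, and let $S_\pm$ be the restrictions of $S$ to these spaces. Then $S_+$ is invertible. Cauchy's estimates for the resolvent on the circles $|\mu|=1\mp\epsilon$ give
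\begin{equation}\label{decay}
\|S_-^m\|\leqslant2\Lambda(1-\epsilon)^m,\qquad\|S_+^{-m}\|\leqslant2\Lambda(1+\epsilon)^{1-m}\qquad(m\geqslant1).
\end{equation}

\textit{Step 2: $P$ commutes with every $L_g$.}
By \eqref{cov}, for each $m\geqslant1$,
\begin{align*}
(I-P)L_gx&=S_+^{-m}(I-P)L_{g\circ\varphi_{-m}}S_-^mx&&(x\in Z_-),\\
PL_gx&=S_-^mPL_{g\circ\varphi_m}S_+^{-m}x&&(x\in Z_+).
\end{align*}
The norms of the operators $L_{g\circ\varphi_{\pm m}}$ are at most $\sup_k\|g_k\|_\infty$. So both right-hand sides tend to $0$ as $m\to\infty$, by \eqref{decay}. Thus $L_g$ leaves $Z_-$ and $Z_+$ invariant.

\textit{Step 3: $e$ lies in $Z_-$ or in $Z_+$.}
For $1\leqslant j\leqslant d$ the sequence $b^j=(\tau^j_{z_k})_k$ belongs to $\mathcal A$, by \eqref{taulim} and dominated convergence. Since $\tau_{z_k}(z_k)=0$, we have $L_{b^j}e=0$. By Step 2, $L_{b^j}Pe=0$ for all $j$. Write $Pe=[x_k]$. Lemma \ref{gleason} then shows that $Pe=ce$, where $c=\ulim x_k(J_{z_k})$. As $P^2=P$, either $c=1$ or $c=0$.

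By \eqref{n} and \eqref{decay}, $\|S^ne\|<1/2$ in the first case, and $\|S^ne\|>2$ in the second. By \eqref{e}, the sequence $(z_k)$ is not contained in $G_n$.
\end{proof}

\section{Spectra and Essential Spectra}

We now draw global conclusions from Theorem \ref{dich}, first on the disk and then on the ball. In the parabolic case we use sums of evaluations along backward orbits, a tool that also appears in \cite{GZ1,GZ2}.

\begin{proposition}\label{disk}
Suppose $d=1$, $\varphi$ has infinite order, and $T-1$ is Fredholm. Then $\rho<1$ or $r_e>1$.
\end{proposition}

\begin{proof}
First let $\varphi$ be elliptic or hyperbolic. In the elliptic case no point of $\T$ is periodic, and in the hyperbolic case $\im\ell$ is bounded. So by Lemma \ref{adm} there is one $K$ for which every sequence converging to a point of $\T$ is $K$-admissible. By Theorem \ref{dich}, some $G_n$ misses an annulus $t<|z|<1$. The annulus is connected, so on all of it either $|w_{(n)}|<1/2$ or $|w_{(n)}|>2$. By the maximum principle and \eqref{radii}, we get $\rho<1$ or $r_e>1$.

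Now let $\varphi$ be parabolic with fixed point $\xi_0$, and assume $\rho\geqslant1$. Fix $y>0$. By Lemma \ref{adm}(b) and Theorem \ref{dich}, there is $n$ such that $G_n\cap\{\im\ell<y\}$ is relatively compact in $D$. Hence for large $R$ the set $G_n$ misses
$$\Omega_y=\{\im\ell<1/R\}\cup\{\im\ell<y,\ |\operatorname{Re}\ell|>R\}.$$
The set $\Omega_y$ is connected, and it contains all points of $D$ sufficiently near any given point of $\T\setminus\{\xi_0\}$. If $|w_{(n)}|<1/2$ on $\Omega_y$, then the boundary values of $w_{(n)}$ are at most $1/2$ in modulus, contrary to $\rho\geqslant1$. So for every $y$, with $n$ and $R$ depending on $y$,
\begin{equation}\label{big}
|w_{(n)}|>2\quad\text{on }\Omega_y .
\end{equation}
In particular $w$ is bounded away from zero on each $\Omega_y$.

We claim that $w$ has finitely many zeros. The function $\im\ell$ is constant on each orbit of $\varphi$, so all but finitely many points of the orbit lie in some $\Omega_y$. Thus each orbit contains finitely many zeros. If it contains any, it contains a zero $a$ such that none of the points $a_j=\varphi_{-j}(a)$, $j\geqslant1$, is a zero. With $a_0=a$, put
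$$x_a=\sum_{j=0}^\infty\frac{\delta_{a_j}}{\psi_{(j)}(a_j)} .$$
The $j$-th term has norm $\|\delta_a\|/|w_{(j)}(a_j)|$. By \eqref{big} with $y>\im\ell(a)$, for large $j$ we have
$$|w_{(j+n)}(a_{j+n})|=|w_{(n)}(a_{j+n})|\,|w_{(j)}(a_j)|\geqslant2|w_{(j)}(a_j)| .$$
So the series converges in $X^*$. The operator $T^*$ annihilates the term with $j=0$ and maps every other term to the preceding one. Hence $T^*x_a=x_a$.

Let $\theta=e^{2\pi i\ell}\in H^\infty$. Its level sets are exactly the orbits of $\varphi$, and $\theta'$ has no zero. The bounded function $(\theta-\theta(a))/(z-a)$ vanishes at $a_j$ for $j\geqslant1$ but not at $a$, so $x_a\neq0$. Also $M_\theta^*x_a=\theta(a)x_a$. Therefore the functionals $x_a$ coming from different orbits are linearly independent. Since $\ker(T^*-1)$ is finite-dimensional, the claim follows.

Write $w=bsv$, where $b$ is a finite Blaschke product, $s$ is singular inner, and $v$ is outer. By \eqref{big}, $v$ is invertible in $H^\infty$, and the singular measure of $s$ is carried by $\{\xi_0\}$. So we may take $s=e^{it\ell}$ with $t\geqslant0$. Suppose $t>0$, and choose $y_0>0$ with $\|w\|_\infty e^{-ty_0}<1$. Then $|w_{(n)}|<1$ for all $n\geqslant1$ on the invariant curve $\im\ell=y_0$. This contradicts \eqref{big} for $y=2y_0$.

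Hence $w=bv$. Take any $n$ as in \eqref{big}. Then $1/v_{(n)}$ is bounded and its boundary values have modulus at most $1/2$, so $|v_{(n)}|\geqslant2$ on $D$. Since $b_{(n)}$ is a finite Blaschke product, $\liminf_{|z|\to1}|w_{(n)}(z)|\geqslant2$. Thus $r_e>1$.
\end{proof}

On the ball the periodic points may form a large set. The next lemma shows that they can be ignored. Write $z=(z',u)\in\C^{d-1}\times\C$, and let $\Gamma=\{(z',u)\in\partial\B:u\neq0\}$.

\begin{lemma}\label{hartogs}
Let $d\geqslant2$ and let $F$ be analytic on $\B$. Suppose no point of $\Gamma$ lies in the closure of $\{1/2\leqslant|F|\leqslant2\}$. Then either $|F|\leqslant1/2$ on $\B$, or $|F|\geqslant2$ on $\B$.
\end{lemma}

\begin{proof}
Each point of $\Gamma$ is the center of a small ball on whose intersection with $\B$ either $|F|<1/2$ or $|F|>2$. Since $\Gamma$ is connected, the same alternative holds at all of its points. For $|z'|<1$ put $R(z')=\sqrt{1-|z'|^2}$. The disks $\{(z',u):|u|<R(z')\}$ cover $\B$, and their boundaries lie in $\Gamma$. In the first alternative, the maximum principle on these disks gives $|F|\leqslant1/2$.

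Consider the second alternative. Near any given $z'$ there is a fixed $t<R(z')$ such that $|F(z',u)|>2$ for $t\leqslant|u|<R(z')$. By the argument principle, the number $m$ of zeros of $F(z',\cdot)$ is finite and independent of $z'$. Let $Q(z',\cdot)$ be the monic polynomial with these zeros. As in the Weierstrass preparation theorem, Cauchy integrals over $|u|=t$ show that $Q$ has analytic coefficients and that $Q/F$ is analytic on $\B$. By construction $Q/F$ has no zero. The maximum principle on each disk gives
$$|(Q/F)(z',u)|\leqslant\tfrac12\big(2R(z')\big)^m .$$
If $m\geqslant1$, the analytic function $(Q/F)(z',0)$ tends to $0$ as $|z'|\to1$. It then vanishes identically, which is impossible. So $m=0$ and $Q=1$, and the inequality says that $|F|\geqslant2$.
\end{proof}

\begin{proposition}\label{ball}
Suppose $d\geqslant2$, $\varphi$ has infinite order, and $T-1$ is Fredholm. Then $\rho<1$ or $r>1$.
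\end{proposition}

\begin{proof}
We first find an automorphism $\tau$ such that $\tau(\Gamma)$ contains no periodic point. Suppose $\varphi$ has at most two periodic points on $\partial\B$. They lie on a complex line that meets $\B$, and an automorphism moves this line into the hyperplane $u=0$.

Otherwise some iterate $\varphi_m$, $m\geqslant1$, fixes three points of $\partial\B$, and so it is conjugate to a diagonal unitary map. This map has infinite order, so one of its eigenvalues, say the last, is not a root of unity. Its periodic points then lie in the hyperplane $u=0$. Since $\varphi$ and $\varphi_m$ have the same periodic points, $\tau$ exists in this case too.

By Lemma \ref{adm}(a) and Theorem \ref{dich}, there is $n$ such that the closure of $G_n$ misses $\tau(\Gamma)$. Apply Lemma \ref{hartogs} to $F=w_{(n)}\circ\tau$, and use \eqref{radii}.
\end{proof}

We are ready for the main result.

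\begin{theorem}\label{main}
Let $d\geqslant1$, $1\leqslant p<\infty$ and $\alpha\geqslant-1$. Suppose $\varphi$ is an automorphism of $\B$ of infinite order and $\psi\in H^\infty$. Then on $A^p_\alpha$,
$$\sigma(C_{\psi,\varphi})=\{\lambda\in\C: r\leqslant|\lambda|\leqslant\rho\},\qquad
\sigma_e(C_{\psi,\varphi})=\{\lambda\in\C: r_e\leqslant|\lambda|\leqslant\rho\}.$$
The two sets differ exactly when $d=1$, $\liminf_{|z|\to1}|\psi(z)|>0$, and $\psi$ has a zero in $D$. In that case, for $|\lambda|<r_e$, the index of $C_{\psi,\varphi}-\lambda$ is minus the number of zeros of $\psi$.
\end{theorem}

\begin{proof}
By Proposition \ref{easy}, $T-\lambda$ is Fredholm if $|\lambda|>\rho$ or $|\lambda|<r_e$. Conversely, suppose $T-\lambda$ is Fredholm. If $\lambda=0$, then \eqref{inv} and \eqref{e} give $\liminf_{|z|\to1}|w(z)|\geqslant\|S^{-1}\|^{-1}$, so $r_e>0$. If $\lambda\neq0$, replace $\psi$ by $\psi/\lambda$, which divides the three radii by $|\lambda|$. Propositions \ref{disk} and \ref{ball} then give $|\lambda|>\rho$ or $|\lambda|<r_e$. This proves the formula for $\sigma_e$.

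If $r=r_e$, the formula for $\sigma$ now follows from the first assertion of Proposition \ref{easy}. If $r<r_e$, that proposition shows that $r=0$ and that the index is nonzero for $|\lambda|<r_e$, so this disk lies in the spectrum. The same proposition gives the remaining assertions.
\end{proof}

Let $\mathfrak M_\infty$ be the maximal ideal space of $H^\infty(D)$. For irrational rotations and $\alpha>-1$, the following corollary answers the problem at the end of \cite{DGZ}.

\begin{corollary}\label{answer}
Suppose $\varphi$ is an automorphism of $D$ of infinite order, and $\psi\in H^\infty$ has a zero in $\mathfrak M_\infty\setminus D$. Then on $A^p_\alpha$,
$$\sigma(C_{\psi,\varphi})=\sigma_e(C_{\psi,\varphi})=\{\lambda\in\C:|\lambda|\leqslant\rho\}.$$
If $\varphi$ is elliptic or parabolic, then $\rho=\lim_n\|\psi_{(n)}\|_\infty^{1/n}$.
\end{corollary}

\begin{proof}
If $r_e>0$, then $\psi$ is a finite Blaschke product times an invertible function, and so has no zero in $\mathfrak M_\infty\setminus D$. Hence $r=r_e=0$. The last assertion is Remark \ref{nojac}.
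\end{proof}

\begin{example}
Let $\varphi$ be a parabolic automorphism of $D$. For an invertible continuous weight the spectrum is a circle \cite{Gun,HLNS}. Take instead the invertible weight $\psi=(\ell+i)^i$. Then $|\psi|=e^{-\arg(\ell+i)}$ lies between $e^{-\pi}$ and $1$, and it tends to these two values at the two ends of each orbit. By Remark \ref{nojac} and Theorem \ref{main}, both spectra equal the annulus $e^{-\pi}\leqslant|\lambda|\leqslant1$.
\end{example}

\begin{remark}\label{finite}
For completeness, let $\varphi$ have finite order $n$ (compare \cite{Gun,GZ2}). Then $T^n=M_F$ with $F=\psi_{(n)}$. Let $\operatorname{Cl}(F)$ be the set of limit values of $F(z)$ as $|z|\to1$. We claim that
$$\sigma(T)=\{\lambda:\lambda^n\in\overline{F(\B)}\},\qquad\sigma_e(T)=\{\lambda:\lambda^n\in\operatorname{Cl}(F)\}.$$
We have $\sigma(M_F)=\overline{F(\B)}$ and $\sigma_e(M_F)=\operatorname{Cl}(F)$, and these sets agree when $d\geqslant2$. The spectral mapping theorem gives both inclusions from left to right.

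The points $a$ whose orbits have $n$ elements form a dense open set. On the span of the evaluations along such an orbit, $T^*$ has characteristic polynomial $\lambda^n-F(a)$. This proves the first formula. If $d\geqslant2$, the level set of $F$ through $a$ contains infinitely many such orbits. So these eigenvalues have infinite multiplicity, and $\sigma_e(T)=\sigma(T)$. If $d=1$, we may assume $\varphi(z)=\eta z$. Then $TM_z=\eta M_zT$ with $M_z$ Fredholm, so $\sigma_e(T)$ is invariant under the $n$-th roots of unity. The second formula follows from the spectral mapping theorem.
\end{remark}

\section{Semi-Fredholm Spectra}

In this section $d=1$, $\alpha>-1$, $\varphi(z)=\eta z$ is an irrational rotation, and $\psi\not\equiv0$. The problem in \cite{KO5} also asks about the semi-Fredholm spectra of $T$.

The operator $T$ is injective. If $Tf=\lambda f$ and $f$ has order $k$ at $0$, then $\lambda=\psi(0)\eta^k$. So $\lambda$ determines $k$, and $\dim\ker(T-\lambda)\leqslant1$. Consequently the lower semi-Fredholm spectrum equals $\sigma_e(T)$, which Theorem \ref{main} describes. What remains is $\sigma_{usf}(T)$, the set of $\lambda$ for which $T-\lambda$ does not have closed range. This compact set is rotation invariant, because $(T-\eta\lambda)M_z=\eta M_z(T-\lambda)$; see \cite[Proposition 7.11]{KO5}. It contains the circle $|\lambda|=\rho$, which lies in the boundary of $\sigma_e(T)$, and $\rho\geqslant\exp\int_\T\log|\psi|\,d\nu_{-1}>0$. We show that its shape is subject to no other restriction.

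The first lemma uses a version of the uniform expansivity criterion of Eisenberg and Hedlund \cite{EH,Hed}.

\begin{lemma}\label{compare}
Suppose $|\psi(\eta z)|-|\psi(z)|\to0$ as $|z|\to1$. Then
$$\sigma_{usf}(T)=\{\zeta\lambda:\zeta\in\T,\ \lambda\in\sigma_{usf}(M_\psi)\}.$$
\end{lemma}

\begin{proof}
Since $T=M_\psi U_\varphi$, the point $0$ belongs to both sides or to neither. By scaling and rotation invariance, it suffices to show that $\sigma_{usf}(T)$ misses $\T$ if and only if $\sigma_{usf}(M_\psi)$ does.

Let $A$ be $T$ or $M_\psi$. The subspaces $X_k$ are $A$-invariant, decrease to $\{0\}$, and have finite codimension. So $A-\zeta$ is upper semi-Fredholm if and only if it is bounded below on some $X_k$. We claim that $\sigma_{usf}(A)$ misses $\T$ if and only if there are $n$, $k$ and $c<1/2$ such that
\begin{equation}\label{expansive}
\|A^nf\|\leqslant c\,(\|f\|+\|A^{2n}f\|)\qquad(f\in X_k).
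\end{equation}
This inequality clearly excludes approximate eigenvectors in $X_k$ with eigenvalue in $\T$. Conversely, if $\sigma_{usf}(A)$ misses $\T$, compactness gives $k$ and $C$ with $\|f\|\leqslant C\|(A-\zeta)f\|$ for all $f\in X_k$ and $\zeta\in\T$. Let $Q_\zeta=\sum_{j=0}^{n-1}\zeta^{n-1-j}A^j$. Since $(A-\zeta)^2Q_\zeta^2=(A^n-\zeta^n)^2$,
$$\|Q_\zeta^2f\|\leqslant C^2(\|f\|+2\|A^nf\|+\|A^{2n}f\|).$$
The coefficient of $\zeta^{n-2}$ in $Q_\zeta^2f$ is $(n-1)A^nf$, so it obeys the same bound. For large $n$ this gives \eqref{expansive}.

Finally, $\|T^mf\|=\|(\psi_{(m)}\circ\varphi_{-m})f\|$, and $|\psi_{(m)}\circ\varphi_{-m}|-|\psi|^m\to0$ at the boundary. By \eqref{conc}, for each fixed $m$ the difference $\|T^mf\|-\|M_\psi^mf\|$ tends to $0$ uniformly on the unit ball of $X_k$ as $k\to\infty$. So \eqref{expansive} passes from either operator to the other, after increasing $k$ and slightly increasing $c$.
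\end{proof}

The second lemma is a form of Luecking's closed range criterion \cite{Lue}.

\begin{lemma}\label{flat}
Suppose $\psi$ is not constant. Then $c\in\sigma_{usf}(M_\psi)$ if and only if $\psi\circ\tau_{z_k}\to c$ locally uniformly for some sequence $(z_k)$ in $D$.
\end{lemma}

\begin{proof}
Put $g=\psi-c$. The operator $M_g$ is injective, so we must decide when it is bounded below. If such a sequence exists, then $\|gJ_{z_k}\|=\|g\circ\tau_{z_k}\|\to0$ by dominated convergence.

If none exists, every function in the compact closure of $\{g\circ\tau_a\}$ is bounded away from zero on some annulus centered at $0$ inside $|z|<1/2$. By compactness and subharmonicity there is $C$ such that
$$|f(0)|^p\leqslant C\int_{|z|<1/2}|(g\circ\tau_a)f|^p\,d\nu_0$$
for all $a\in D$ and all analytic $f$. Replace $f$ by $f\circ\tau_a$, change variables, and integrate against $d\nu_\alpha(a)$. Since $1-|\tau_a(z)|$ is comparable to $1-|a|$ for $|z|<1/2$, Fubini's theorem gives $\|f\|\leqslant C'\|gf\|$.
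\end{proof}

\begin{theorem}\label{shape}
Let $\varphi$ be an irrational rotation, and let $E\subset[0,1]$ be a compact set containing $1$. There is a Blaschke product $\psi$ such that, on every $A^p_\alpha$ with $\alpha>-1$,
$$\sigma_{usf}(C_{\psi,\varphi})=\{\lambda\in\C:|\lambda|\in E\}.$$
\end{theorem}

\begin{proof}
If $E=\{1\}$, take $\psi(z)=z$. Otherwise choose $c_k\in E\setminus\{1\}$, $k\geqslant1$, so that every point of $E\setminus\{1\}$ is a subsequential limit. Put $\beta_c(u)=(u+c)/(1+cu)$. Choose $a_k\in(0,1)$ so close to $1$ that
$$B_k(u)=\beta_{c_k}\big(\beta_{a_k}(u)^k\big)$$
satisfies $|B_k-1|<2^{-k}$ for $|u|\leqslant1/2$.

Start with $t_0=1/2$. Given $t_{k-1}$, choose a positive integer $q_k$ such that $t_{k-1}^{q_k}\leqslant1/2$ and $|B_k(\eta^{q_k}u)-B_k(u)|\leqslant2^{-k}$ on $D$. Put $F_k(z)=B_k(z^{q_k})$. Then choose $t_k<1$, larger than $t_{k-1}$ and $1-2^{-k}$, such that $|F_k|>1-2^{-k}$ for $t_k\leqslant|z|<1$. Thus $|F_k|>1-2^{-k}$ everywhere outside the annulus $R_k=\{t_{k-1}\leqslant|z|<t_k\}$.

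Since $F_k(0)>1-2^{-k}$, the product $\psi=\prod_kF_k$ is a Blaschke product. Each $|F_k|$ tends to $1$ at the boundary. So dominated convergence for series gives $|\psi(\eta z)|-|\psi(z)|\to0$ as $|z|\to1$. It also shows that the functions $H_k=\psi/F_k$ satisfy
\begin{equation}\label{rest}
\inf_{R_k}|H_k|\to1 .
\end{equation}
By Lemmas \ref{compare} and \ref{flat}, it remains to show that the moduli of the constant limits of the functions $\psi\circ\tau_z$ are exactly the points of $E$.

A radius along which $|\psi|\to1$ gives a constant limit of modulus $1$. Let $s\in E\setminus\{1\}$, and pass to a subsequence with $c_k\to s$. Choose $z_k$ with $z_k^{q_k}=-a_k$. Then $F_k-c_k$ vanishes at $z_k$ to order at least $k$, so $F_k\circ\tau_{z_k}\to s$ locally uniformly. Also $z_k\in R_k$ for large $k$, because $F_k(z_k)=c_k$. By \eqref{rest}, a subsequence of $H_k\circ\tau_{z_k}$ tends to a unimodular constant. This gives a constant limit of modulus $s$.

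Conversely, suppose $\psi\circ\tau_{z_i}\to c$ with $|c|\notin E$, so that $|c|<1$. As $\psi$ is not constant, $|z_i|\to1$. Thus $z_i\in R_k$ with $k=k(i)\to\infty$. We have $\psi(z_i)\to c$ and $(1-|z_i|^2)\psi'(z_i)\to0$. Write
$$f^\#(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2}$$
for the hyperbolic derivative. By \eqref{rest} and the Schwarz--Pick inequality for $H_k$, we get $|F_k(z_i)|\to|c|$ and $F_k^\#(z_i)\to0$. In particular $|z_i^{q_k}|>1/2$ for large $i$.

The hyperbolic derivative obeys the chain rule, equals $1$ for automorphisms, and is at least $|u^m|$ for the map $u\mapsto u^m$. Hence for large $i$,
$$F_k^\#(z_i)\geqslant|z_i^{q_k}|\,\big|\beta_{c_k}^{-1}(F_k(z_i))\big|\geqslant\tfrac14|F_k(z_i)-c_k|\geqslant\tfrac14\operatorname{dist}(|F_k(z_i)|,E).$$
The right-hand side has a positive limit, which is a contradiction.
\end{proof}

Multiplying $\psi$ by a constant, we obtain every rotation invariant compact set that contains a nonzero point. So the annulus formula of Theorem \ref{main} has no analogue for $\sigma_{usf}$. Lemmas \ref{compare} and \ref{flat} compute this set when $|\psi|$ is asymptotically invariant under the rotation. The general case is left open.

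\begin{problem}
Let $\varphi$ be an irrational rotation and $\psi\in H^\infty$. Describe $\sigma_{usf}(C_{\psi,\varphi})$ on $A^p_\alpha$ in terms of $\psi$. Can it depend on $p$ or on $\alpha>-1$?
\end{problem}

\end{document}
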